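\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\lcm{\operatorname{lcm}}
\newcommand\Z{\mathbb{Z}}

\begin{document}

\title[Frobenius numbers of regular pairs]{Frobenius numbers of regular pairs with degrees outside the weight semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pizzato, Sano, and Tasin conjectured that the Frobenius number of the weights of a regular pair is at most its amplitude $\delta$. This is known in codimension at most $3$, and when all degrees lie in the semigroup generated by the weights. We prove it in every codimension when one degree is allowed to lie outside this semigroup, for all pairs of codimension $4$ with an odd number of weights, and in some further cases. In each case we show the stronger statement that the semigroup has at most $(\delta+1)/2$ gaps. The general conjecture remains open.
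\end{abstract}

\maketitle

\section{Introduction}

Let $(d;a)=(d_1,\dots,d_c;a_0,\dots,a_n)$ be a pair of sequences of positive integers, called \emph{degrees} and \emph{weights}. The pair is \emph{regular} if every integer $k>1$ divides at least as many degrees as weights. Its \emph{codimension} is $c$ and its \emph{amplitude} is
\[
\delta=\sum_{j=1}^c d_j-\sum_{i=0}^n a_i.
\]
If the pair is regular and $c\leq n$, then the weights have no common factor, so the semigroup $S=\sum_i\Z_{\geq 0}a_i$ misses only finitely many positive integers. Their number is the \emph{genus} $g$, and the largest integer outside $S$ is the \emph{Frobenius number} $F$. We study the following conjecture.

\begin{conj}[{\cite[Conjecture~4.8]{PST17}}]\label{conj}
Let $(d;a)$ be a regular pair with $c\leq n$ and $a_i>1$ for all $i$. Then $F\leq \delta$.
\end{conj}

In \cite{PST17} it is also assumed that no degree equals a weight. This makes no difference, since such a degree and weight can be cancelled.

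The conjecture arose from the effective nonvanishing problem for smooth weighted complete intersections, whose degrees and weights form regular pairs. That geometric problem was solved by Przyjalkowski \cite{Prz}, and by Yu \cite{Yu} in the quasismooth case. However, a regular pair need not come from a variety, and there may be no monomial of degree $d_j$ at all. Passantino \cite[Theorem~1.4]{Pas} proved Conjecture~\ref{conj} for $c\leq 3$. Yu \cite[Theorem~1.3]{Yu} proved it when all degrees belong to $S$, by showing that the coefficients of $\prod_j(1-t^{d_j})/\prod_i(1-t^{a_i})$ are positive beyond $\delta$. As soon as one degree lies outside $S$, this argument only controls the larger semigroup generated by the weights and the degrees. Our result concerns such pairs.

\begin{thm}\label{th1}
Let $(d;a)$ be a regular pair with $c\leq n$ and $a_i>1$ for all $i$. Let $s$ be the number of indices $j$ with $d_j\notin S$. Assume one of the following.
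\begin{enumerate}
\item $s\leq 1$.
\item $n-c$ is even and all degrees outside $S$ are equal.
\item $n-c$ is even and some $c-2$ of the $d_j$ are the degrees of a homogeneous regular sequence in $\mathbb{C}[x_0,\dots,x_n]$, where $\deg x_i=a_i$.
\item $c=4$, and either $n$ is even or $s\neq 2$.
\end{enumerate}
Then
\[
F\leq 2g-1\leq \delta.
\]
\end{thm}

Together with \cite{Pas}, this proves Conjecture~\ref{conj} for all pairs with at most five weights. Both inequalities are equalities for $(uv;u,v)$ with $u,v$ coprime. An example covered by (1), but by neither \cite{Pas} nor \cite{Yu}, is
\[
(78,105,154,170,210;\ 30,39,42,70,77,85),
\]
where $105\notin S$.

We do not settle the conjecture in general. In codimension $4$, the case where $n$ is odd and $s=2$ is left open. There, deleting the smallest weight and applying (4) gives $F\leq \delta+\min_i a_i$.

The proof leaves the troublesome degrees out of the generating function and expands what remains at both $0$ and $\infty$. The difference of the two expansions is a quasi-polynomial, which has many integer zeros if $g$ is large. Regularity determines the sign of its finite differences along the omitted degrees. In cases (1)--(3), we deduce that the number of zeros is at most the sum of the omitted degrees. Case (4) also needs an inequality between least common multiples.

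\section{Auxiliary results}

From now on $(d;a)$ is a regular pair with $c\leq n$ and $a_i>1$ for all $i$. Every weight divides some degree, so $c\geq 1$. We put $r=n+1-c\geq 1$. For a function $u$ on $\Z$ and a positive integer $e$, we write
\[
\nabla_e u(m)=u(m)-u(m-e).
\]

\begin{definition}\label{def u}
For $J\subset\{1,\dots,c\}$, put $\delta_J=\sum_{j\in J}d_j-\sum_i a_i$ and
\[
\frac{\prod_{j\in J}(1-t^{d_j})}{\prod_{i=0}^n(1-t^{a_i})}=\sum_{m\in\Z}h_J(m)t^m,
\]
where $h_J(m)=0$ for $m<0$. Define
\[
u_J(m)=h_J(m)+(-1)^{n-|J|}h_J(\delta_J-m).
\]
\end{definition}

\begin{lem}\label{lem diff}
If $j\notin J$, then $u_{J\cup\{j\}}=\nabla_{d_j}u_J$.
\end{lem}

\begin{proof}
Substitute $h_{J\cup\{j\}}=\nabla_{d_j}h_J$ and $\delta_{J\cup\{j\}}=\delta_J+d_j$ in the definition.
\end{proof}

\begin{lem}\label{lem count}
Suppose that $d_j\in S$ for all $j\in J$, and that $u_J$ has at most $\sum_{j\notin J}d_j$ zeros in $\Z$. Then $2g-1\leq\delta$.
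\end{lem}

\begin{proof}
The function $h_J$ vanishes outside $S$. So $u_J$ vanishes outside $S\cup(\delta_J-S)$. For a large integer $B$, the interval $[-B,\delta_J+B]$ contains $\delta_J+2B+1$ integers. Exactly $\delta_J+B+1-g$ of them lie in $S$, and equally many lie in $\delta_J-S$. Hence $u_J$ has at least $2g-1-\delta_J$ zeros, and $2g-1\leq \delta_J+\sum_{j\notin J}d_j=\delta$.
\end{proof}

Regularity means that
\[
Q(t):=(1-t)^r\,\frac{\prod_{j=1}^c(1-t^{d_j})}{\prod_{i=0}^n(1-t^{a_i})}=\sum_{i=0}^Dq_it^i
\]
is a product of cyclotomic polynomials $\Phi_k$ with $k>1$. Its degree is $D=\delta+r$, and $q_i=q_{D-i}$. Since no weight is $1$, we have $q_1\leq -r$. Since all roots of $Q$ have modulus $1$, we have $|q_1|\leq D$. Therefore $D\geq r$. For $k\geq 1$, put
\[
\chi_k(m)=\sum_{i=0}^D q_i\binom{m-i+k-1}{k-1},
\]
where binomial coefficients are regarded as polynomials in the upper entry. Then $\nabla_1\chi_{k+1}=\chi_k$.

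The next lemma is a two-sided variant of the positivity statements in \cite[Lemma~4.1]{Prz} and \cite[Lemma~3.1]{Yu}. It is also close to the theorem of Rodriguez-Villegas \cite{RV} on the roots of such polynomials.

\begin{lem}\label{lem chi}
The following assertions hold.
\begin{enumerate}
\item $u_{\{1,\dots,c\}}=\chi_r$.
\item If $J=\{1,\dots,c-1\}$, then $\sum_{i=0}^{d_c-1}u_J(m-i)=\chi_{r+1}(m)$.
\item If $k$ is odd and $k\leq r+1$, then $\chi_k(m)>0$ for all $m\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\epsilon_k(m)$ and $\eta_k(m)$ be the coefficients of $t^m$ in the power series $(1-t)^{-k}$ and $Q(t)(1-t)^{-k}$. For all $m\in\Z$,
\[
\binom{m+k-1}{k-1}=\epsilon_k(m)+(-1)^{k-1}\epsilon_k(-k-m).
\]
Using $q_i=q_{D-i}$, we get
\[
\chi_k(m)=\eta_k(m)+(-1)^{k-1}\eta_k(D-k-m).
\]
For $k=r$ this is (1). For $k=r+1$ it gives (2), because $\eta_{r+1}(m)=\sum_{i=0}^{d_c-1}h_J(m-i)$ and $D-r-1=\delta_J+d_c-1$.

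We prove (3) for all odd $k\leq D+1$, which suffices as $D\geq r$. First let $D=2N$ be even. Group the roots of $Q$ into conjugate pairs, with the roots $-1$ paired among themselves. Since $Q(1)\neq 0$, this gives
\[
Q(t)=\prod_{l=1}^N\bigl((1-t)^2+\lambda_l t\bigr)=\sum_{j=0}^N\gamma_j\,t^{N-j}(1-t)^{2j}
\]
with all $\lambda_l>0$, and hence all $\gamma_j>0$. It follows that
\[
\chi_k(m)=\sum_{j=0}^{(k-1)/2}\gamma_j\binom{m-N-j+k-1}{k-1-2j}.
\]
A binomial coefficient with integral upper entry and even lower entry is nonnegative, and the last term is $\gamma_{(k-1)/2}>0$.

If $D$ is odd, then $Q=(1+t)Q'$ with $\deg Q'$ even and $k\leq \deg Q'+1$. The polynomial $\chi'_k$ attached to $Q'$ is positive on $\Z$ by the above argument, and $\chi_k(m)=\chi'_k(m)+\chi'_k(m-1)$.
\end{proof}

Finally, we recall Brauer's bound \cite{B42}, in the form for the genus due to Nijenhuis and Wilf \cite{NW}.

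\begin{lem}\label{lem brauer}
We have
\[
F\leq 2g-1\leq \sum_{k=1}^n\lcm\bigl(\gcd(a_0,\dots,a_{k-1}),a_k\bigr)-\sum_{i=0}^na_i.
\]
\end{lem}

\begin{proof}
For $0\leq m\leq F$, at most one of $m$ and $F-m$ lies in $S$. So $F+1\leq 2g$.

Put $l_k=\gcd(a_0,\dots,a_{k-1})/\gcd(a_0,\dots,a_k)$. The elements $\sum_{k=1}^ny_ka_k$ of $S$ with $0\leq y_k<l_k$ form a complete residue system modulo $a_0$. The class of such an element $w$ contains at most $\lfloor w/a_0\rfloor$ positive integers outside $S$. Summing over $w$ gives $2g\leq\sum_{k=1}^n(l_k-1)a_k-(a_0-1)$, which is the second inequality.
\end{proof}

\section{Two arithmetic results}

The first result bounds the number of zeros of a function in terms of its finite differences. Part (1) is a discrete form of Rolle's theorem. Part (2) uses the exchange argument familiar from optimal transport on the line.

\begin{prop}\label{prop zeros}
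Let $u\colon\Z\to\mathbb{R}$ be a function and let $e,e'$ be positive integers. All inequalities below are required to hold on the whole of $\Z$.
\begin{enumerate}
\item If $\nabla_e^{\,l}u>0$ for some $l\geq 0$, then $u$ has at most $le$ zeros.
\item If $u\geq 0$ and $\nabla_e\nabla_{e'}u>0$, then $u$ has at most $e+e'$ zeros.
\item Suppose that $u(b-m)=u(m)$ for some fixed $b\in\Z$ and all $m$, that $\nabla_eu$ is strictly increasing, and that $\sum_{i=0}^{e-1}u(m-i)>0$. Then $u$ has at most $e$ zeros.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We show by induction on $l$ that there are no integers $m_0<\dots<m_l$ in one class modulo $e$ with $(-1)^{l-k}u(m_k)\leq 0$ for all $k$. This is clear for $l=0$. If $l\geq 1$ and such integers exist, then
\[
(-1)^{l-k}\bigl(u(m_k)-u(m_{k-1})\bigr)\leq 0\qquad(1\leq k\leq l).
\]
So the same class contains integers $m'_k\in(m_{k-1},m_k]$ with $(-1)^{l-k}\nabla_eu(m'_k)\leq 0$. This contradicts the inductive hypothesis for $\nabla_eu$. In particular, each class contains at most $l$ zeros.

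\medskip

(2) For $i,j\geq 1$, the number
\[
u(m+ie+je')-u(m+ie)-u(m+je')+u(m)
\]
is a sum of $ij$ values of $\nabla_e\nabla_{e'}u$, so it is positive. Since $u\geq 0$, two zeros of $u$ never differ by $ie+je'$ with $i,j\geq 1$.

It follows that every zero $m$ is either the smallest zero in its class modulo $e$ or the largest zero in its class modulo $e'$. Indeed, otherwise there would be zeros $m-ie$ and $m+je'$ with $i,j\geq 1$. There are at most $e$ zeros of the first kind and at most $e'$ of the second.

\medskip

(3) Put $\chi=\nabla_eu$. The symmetry of $u$ gives $\chi(b+e-m)=-\chi(m)$. As $\chi$ is strictly increasing,
\begin{equation}\label{eq sign}
\chi(x)+\chi(y)\ \text{ has the same sign as }\ x+y-b-e.
\end{equation}
On each class modulo $e$ the function $u$ is strictly convex, so it has at most two zeros there. Suppose that $m$ and $m'=m+ke$ are zeros, with $k\geq 1$. Then $\sum_{i=1}^k\chi(m+ie)=0$. Pairing the terms $i$ and $k+1-i$ and using \eqref{eq sign}, we get $m+m'=b$. So a class with two zeros is fixed by the reflection $m\mapsto b-m$. There are at most two fixed classes.

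By \eqref{eq sign}, $\chi(m)\leq 0$ exactly when $m\leq (b+e)/2$. Hence the minimum of $u$ on a class is attained at its representative in the interval $\bigl((b-e)/2,(b+e)/2\bigr]$. These representatives are $e$ consecutive integers, so the sum of the $e$ minima is positive. Thus some class contains no zero.

If this class is fixed by the reflection, then at most one class contains two zeros. If it is not fixed, then its mirror image is a second class without zeros. Either way there are at most $e$ zeros.
\end{proof}

The second result treats the pairs of codimension $4$ with only one degree in $S$.

\begin{prop}\label{prop lcm}
Suppose that $c=4$ and $d_2,d_3,d_4\notin S$. Then
\[
2g-1\leq d_1-\sum_{i=0}^na_i.
\]
\end{prop}

\begin{proof}
No weight divides $d_2$, $d_3$ or $d_4$, so all weights divide $d_1$. Put $b_i=d_1/a_i$. Call a prime power \emph{common} if it divides all but at most three of $b_0,\dots,b_n$. Let $\beta_i$ be the least common multiple of the common prime powers dividing $b_i$. Then
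\begin{enumerate}
\item[($\star$)] a prime power which divides one of $\beta_0,\dots,\beta_n$ divides at least $n-2\geq 2$ of them.
\end{enumerate}

\begin{claim}\label{cl1}
The numbers $\beta_i$ have the following properties.
\begin{enumerate}
\item $\beta_i\nmid\beta_j$ for $i\neq j$.
\item Each $\beta_i$ has at least $\lceil n/3\rceil\geq 2$ distinct prime factors.
\item Some $\beta_i$ has a prime factor $p\geq 5$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) By regularity, $\gcd(a_i,a_j)$ divides at least two degrees, so it divides $d_k$ for some $k\geq 2$. As $a_j\nmid d_k$, there is a prime $q$ with $v_q(a_j)>v_q(d_k)=:\nu$, where $v_q$ is the $q$-adic valuation. Then $v_q(a_i)\leq \nu$. The number $q^{\nu+1}$ divides at most three degrees, hence at most three weights. The prime power $q^{v_q(d_1)-\nu}$ divides $b_l$ exactly when $v_q(a_l)\leq\nu$. So it is common, and it divides $\beta_i$ but not $\beta_j$.

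(2) By (1), each of the other $n$ numbers $\beta_j$ fails to be divisible by one of the maximal prime powers in $\beta_i$. By ($\star$), each of these prime powers accounts for at most three indices $j$.

(3) By ($\star$), the largest value of $v_2(\beta_i)$ is attained for at least two indices. If only the primes $2$ and $3$ occurred, then one of these two numbers would divide the other, contradicting (1).
\end{proof}

For $1\leq k\leq n$, put $\sigma_k=\gcd\bigl(\lcm(\beta_0,\dots,\beta_{k-1}),\beta_k\bigr)$. Then
\[
\lcm\bigl(\gcd(a_0,\dots,a_{k-1}),a_k\bigr)=\frac{d_1}{\gcd\bigl(\lcm(b_0,\dots,b_{k-1}),b_k\bigr)}\leq\frac{d_1}{\sigma_k}.
\]
By Lemma~\ref{lem brauer}, it is enough to order the weights so that
\begin{equation}\label{eq goal}
\sum_{k=1}^n\frac1{\sigma_k}\leq 1.
\end{equation}
In any order, $\sigma_k=\beta_k$ for $k\geq 4$ by ($\star$). By Claim~\ref{cl1}, these are distinct members of the sequence $6,10,12,\dots$ of integers with at least two distinct prime factors. Fix a prime $p\geq 5$ as in Claim~\ref{cl1}(3). There are three cases.

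\medskip

\textbf{Case 1}: $n\geq 6$.

By ($\star$), we may assume that $p$ divides $\beta_0,\dots,\beta_3$. Then the first three terms of \eqref{eq goal} add up to at most $3/5$. If $n=6$, the remaining terms add up to at most $\frac16+\frac1{10}+\frac1{12}<\frac25$. If $n\geq 7$, put $\omega=\lceil n/3\rceil\geq 3$. Then $\beta_k\geq(\omega+1)!$ by Claim~\ref{cl1}(2), and the remaining terms add up to at most
\[
\frac{3\omega-3}{(\omega+1)!}\leq\frac14.
\]

\medskip

For the other two cases we make a common observation. Let $n\in\{4,5\}$ and suppose that $\beta_0,\beta_1,\beta_2$ have been chosen. By Claim~\ref{cl1}(1), there is a prime power $\pi$ dividing $\beta_3$ but not $\beta_4$, and another one dividing $\beta_4$ but not $\beta_3$. After exchanging the indices $3$ and $4$ if necessary, we may assume that $\pi\geq 3$. By ($\star$), $\pi$ divides one of $\beta_0,\beta_1,\beta_2$. So
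\begin{equation}\label{eq pi}
\sigma_3\geq\pi\geq 3\quad\text{and}\quad \pi\nmid\sigma_4.
\end{equation}

\medskip

\textbf{Case 2}: $n=5$.

We may assume that $p$ divides $\beta_0,\beta_1,\beta_2$. By \eqref{eq pi}, the sum in \eqref{eq goal} is at most
\[
\frac15+\frac15+\frac13+\frac16+\frac1{10}=1.
\]

\medskip

\textbf{Case 3}: $n=4$.

We may assume that $p$ divides $\beta_0$ and $\beta_1$, so that $\sigma_1\geq 5$. By Claim~\ref{cl1}(1), at least two different prime powers divide exactly one of $\beta_0,\beta_1$. One of them is at least $3$, and by ($\star$) we may assume that it divides $\beta_2$. Thus $\sigma_2\geq 3$.

Now apply \eqref{eq pi}. If $\pi\geq 4$, then $\frac1{\sigma_3}+\frac1{\sigma_4}\leq\frac14+\frac16<\frac{13}{30}$. If $\pi=3$, then $\sigma_4\neq 6$, so $\frac1{\sigma_3}+\frac1{\sigma_4}\leq\frac13+\frac1{10}=\frac{13}{30}$. Hence the sum in \eqref{eq goal} is at most $\frac15+\frac13+\frac{13}{30}<1$.
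\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Lemma~\ref{lem brauer}, we only have to show that $2g-1\leq\delta$.

\medskip

(1) After renumbering, $d_1,\dots,d_{c-1}\in S$. Put $J=\{1,\dots,c-1\}$. By Lemmas~\ref{lem diff} and~\ref{lem chi}(1), $\nabla_{d_c}u_J=\chi_r$. By Lemma~\ref{lem count}, it is enough to show that $u_J$ has at most $d_c$ zeros.

If $r$ is odd, then $\chi_r>0$ by Lemma~\ref{lem chi}(3), and Proposition~\ref{prop zeros}(1) applies.

If $r$ is even, then $u_J(\delta_J-m)=u_J(m)$, since $n-|J|=r$. Both $\chi_{r-1}$ and $\chi_{r+1}$ are positive by Lemma~\ref{lem chi}(3). So $\chi_r$ is strictly increasing, and the sum of any $d_c$ consecutive values of $u_J$ is positive by Lemma~\ref{lem chi}(2). Hence Proposition~\ref{prop zeros}(3) applies.

\medskip

(2) By (1) we may assume that $s\geq 1$. Let $e$ be the common value of the degrees outside $S$, and put $J=\{j\mid d_j\in S\}$. As $r$ is odd, $\nabla_e^{\,s}u_J=\chi_r>0$. By Proposition~\ref{prop zeros}(1), $u_J$ has at most $se$ zeros, and Lemma~\ref{lem count} applies.

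\medskip

(3) After renumbering, the regular sequence has degrees $d_j$ for $j\in J=\{1,\dots,c-2\}$. These degrees lie in $S$. Moreover, $h_J$ is the Hilbert function of the quotient by the regular sequence, so $h_J\geq 0$. Since $n-|J|$ is even, $u_J\geq 0$. Since $r$ is odd,
\[
\nabla_{d_{c-1}}\nabla_{d_c}u_J=\chi_r>0.
\]
By Proposition~\ref{prop zeros}(2), $u_J$ has at most $d_{c-1}+d_c$ zeros, and Lemma~\ref{lem count} applies.

\medskip

(4) Some degree is a multiple of $a_0$, so $s\leq 3$. The case $s\leq 1$ is covered by (1), and the case $s=3$ by Proposition~\ref{prop lcm}. It remains to treat the case where $s=2$ and $n$ is even. Say $d_1,d_2\in S$, so that every weight divides $d_1$ or $d_2$. We may assume that $a_0\mid d_1$.

If $a_i\mid d_2$ for some $i\neq 0$, then $x_0^{d_1/a_0},\,x_i^{d_2/a_i}$ is a regular sequence. Otherwise $a_1\mid d_1$, and $x_0^{d_1/a_0}+x_1^{d_1/a_1}$ forms a regular sequence with any monomial of degree $d_2$, because the two polynomials are coprime. In both situations (3) applies.
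\end{proof}

\end{document}
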